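# MATCHING RULES WITHOUT LOCAL FINITENESS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask which substitution tilings have matching rules when their tiles can meet in infinitely many ways. Every substitution of convex polytopes has them, in every dimension $d\ge2$, and every substitution of plane polygons has them up to a set of measure zero. For tiles which are not polyhedra we show that they can fail to exist.

## 0. Introduction

A substitution cuts each of finitely many shapes into smaller copies of those shapes. Repeating it and enlarging the result produces tilings, such as the Penrose and pinwheel tilings, whose tiles group into "supertiles" of every size. Often this grouping can be imposed by "matching rules": the tiles receive labels from a finite set, and a condition is placed on labelled tiles lying near one another. The problem treated here is whether this can be done for every substitution.

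Building on Robinson's tiles [Rob], Mozes [Moz] constructed such rules for substitutions on the square lattice, and Radin [Rad] did so for the pinwheel. The general theorems which followed each make a finiteness assumption about how neighboring tiles line up. Goodman-Strauss [GoS] requires a finite system of vertices and edges, inherited under the substitution, for which the children of one parent meet edge to edge. Fernique and Ollinger [FeO] work with a finite combinatorial description of the contacts. Recently Vereshchagin [Ver] has shown that it is enough to assume local finiteness, also called finite local complexity.

These assumptions are not automatic. There are substitutions with "fault lines", along which tiles meet in infinitely many relative positions [Ken, Dan, Sad, FrR], and in section 2 we describe four rectangles to which neither [GoS] nor [Ver] applies. To our knowledge the existence of matching rules for such substitutions has been open.

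There is a related idea of Radin and Sadun [RaS], who were studying conjugacies. They observed that a tiling, unlike a symbolic array, can store information about its distant structure in a small translation, and by translating rows separately they destroyed local finiteness with a topological conjugacy. They also showed how to work in the presence of such motions: first obtain agreement up to a small motion, then use overlaps to constrain that motion.

Both parts of this idea have analogues for matching rules. Information stored in the offset across a fault line cannot be checked with finitely many labels, and we use this to exhibit a self-similar tile with no matching rules, even up to measure zero. On the other hand, finitely many labels can always position the children of a polyhedral supertile up to a small motion. That motion can be removed whenever two children have a corner in common, and we prove that a dissection of a convex polytope into convex polytopes always has enough common corners. The outcome is that every substitution of convex polytopes in dimension $d\ge2$ has matching rules, with no further hypothesis. For arbitrary plane polygons we obtain matching rules in the measurable sense used in [Moz] and [RaS].

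Two of our tools are borrowed. Storing the data of a supertile along the boundaries of its descendants, and sending messages from there to vertices, goes back to [Rob], [Moz] and [GoS]. The fact about cones used in Theorem 2 is the one behind Brion's formula [Bar].

In section 1 we fix notation and give the example without matching rules. In section 2 we study corners. In section 3 we construct the rules, and in section 4 we deduce the results on measurable conjugacy.

## 1. Notation and results for sliding columns

Throughout, $d\ge2$ and $G$ is the group of orientation preserving rigid motions of $\mathbb R^d$. Mirror images count as different shapes. A "prototile" is a compact set which is the closure of its interior. A "substitution" consists of finitely many prototiles $P_i$, a number $\lambda>1$, and a finite set of "roles". A role $r$ has a type $\tau(r)$, a parent type $\pi(r)$, and an orientation preserving similarity $s_r$ of ratio $1/\lambda$, and
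$$P_i=\bigcup_{\pi(r)=i}s_r(P_{\tau(r)}) \tag{1}$$
with disjoint interiors.

A "supertile of level $n$" is a pair $(i,f)$, where $f$ is an orientation preserving similarity of ratio $\lambda^n$. It occupies the set $f(P_i)$, and its "orientation" is the rotation part of $f$. Its "children" are the pairs $(\tau(r),fs_r)$ with $\pi(r)=i$. A descendant of depth $k$ is specified by its "address", a word of $k$ roles. Tiles are supertiles of level $0$. Two tilings are close if on a large ball they agree tile for tile, each tile up to a small motion. With this topology the set of all tilings is compact.

A "hierarchy" is a sequence $x_0,x_1,\dots$ of tilings of $\mathbb R^d$, with $x_n$ made of supertiles of level $n$, such that $x_n$ consists of the children of the members of $x_{n+1}$. We then call $x_0$ "hierarchical", and we write $H$ for the set of such tilings. The hierarchy is "full" if every bounded set lies in one of its supertiles. The substitution is "uniquely derivable" if each tiling in $H$ has only one hierarchy.

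A system of "matching rules" consists of a finite set of labels, a radius $R$, and a $G$-invariant condition on the labelled tiles within distance $R$ of each tile. A labelled tiling is "valid" if the condition holds at every tile. We require the set $Y$ of valid labelled tilings to be closed, so that it is a system of finite type in the sense of [RaS]. Without local finiteness the condition must allow infinitely many patches. The rules we construct will nevertheless be a finite list of statements about incidence and distance.

We begin with a tile due to Kenyon [Ken]. Fix an irrational $a$, and let $T\subset\mathbb R^2$ be the set of points
$$\Big(\sum_{n\ge1}3^{-n}i_n,\ \ t+a\sum_{n:\,i_n=2}3^{-n}\Big),\qquad i_n\in\{0,1,2\},\quad 0\le t\le1 .$$
Its integer vertical translates tile the strip $[0,1]\times\mathbb R$. The set $3T$ is the union of nine translates of $T$, by the vectors $(0,j)$, $(1,j)$ and $(2,j+a)$ for $j=0,1,2$, and this defines a substitution. Some descendant lies in the interior of $T$, so full hierarchies exist.

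**Theorem 1.** Suppose a system of matching rules admits a valid labelling of one tiling by $T$ with a full hierarchy. Then $Y$ carries a translation invariant probability measure which gives positive mass to tilings that are not hierarchical.

Proof. The given tiling consists of vertical columns, and the "offset" of the line between two columns is their relative height modulo $1$. Number the columns of a supertile from $0$. By induction on the level, the line to the left of column $3^km$ has offset
$$\theta_k=-a(3^k-1)/2\ \ \text{if }m\equiv1,\qquad \theta_k'=a(3^k+1)/2\ \ \text{if }m\equiv2\pmod 3 .$$
These numbers are all distinct modulo $1$. Call a line a "defect" if it has offset $\theta_k'$ while the line $3^k$ columns to its left does not have offset $\theta_k$. No defect separates two columns of one supertile. A supertile of level $n$ spans $3^n$ columns, so a hierarchical tiling made of such columns has at most one defect.

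Consider a line of offset $\theta\in[0,1)$ and a tile just left of it at height $t$. There is a tile just right of it at height $t+\theta$. The "window" at $t$ records the labels in the $m$ columns on the left at heights within $m$ of $t$, and in the $m$ columns on the right at heights within $m$ of $t+\theta$. On each side the labels are indexed by position relative to the tile just named. Take $m$ so large that every patch examined by the rules which straddles the line is contained in a window.

For lines of offset $\theta_k$ with $3^k>m$, the offsets of the other lines crossing a window do not depend on the line or on $k$. So such lines have only finitely many possible windows. Define the "kind" of such a line as the set of windows occurring along it. For each $k$ the lines of offset $\theta_k$ have positive density, so those of some one kind have positive upper density. There are finitely many kinds, so the same kind is obtained for two values $k\ne l$.

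At every line of this kind with offset $\theta_k$, slide the half plane on its right vertically by $\theta_l-\theta_k$. Each window along that line is now congruent to a window along a line of offset $\theta_l$ in the original tiling. Hence the new tiling is valid. It has a set of defects of positive upper density, one for each altered line.

Average the translates of the new tiling over suitable large squares and take a weak limit. The resulting invariant measure on $Y$ gives positive mass to the closed set of tilings having two of these defects within a fixed distance of the origin. $\blacksquare$

## 2. Corners of polyhedral substitutions

From now on the prototiles are polyhedra, that is, finite unions of convex polytopes, with connected interior and connected boundary.

A "corner" of a polyhedron is a point whose tangent cone is not invariant under any nonzero translation. There are finitely many corners, and they include the extreme points of the convex hull. The corners of a convex polytope are its vertices. The rotations preserving the tangent cone at a corner form a finite group, since they permute the unit normals to its facets and these normals span $\mathbb R^d$.

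We call a substitution "linked" if the following hold for each $i$.

(L1) Every corner of $P_i$ is a corner of one of its children.

(L2) Any two children of $P_i$ are joined by a chain of children in which consecutive members have a common corner.

**Theorem 2.** Every substitution of convex polytopes is linked.

Proof. Property (L1) is clear. Let $\mathcal C$ be a class of children of $P_i$ under the equivalence relation generated by having a common vertex, and let $p$ be an extreme point of the convex hull of its union. We claim that $p$ is a vertex of $P_i$.

Suppose not, and take $p$ as origin. The members of $\mathcal C$ containing $p$ are exactly the children having a vertex at $p$. Let $g$ be the sum of the indicator functions of their tangent cones. The tangent cones of $P_i$ and of the other children containing $p$ are each invariant under a translation, say by the nonzero vectors $u_1,\dots,u_m$. By (1), $g$ is almost everywhere a linear combination of the indicators of these cones. So $g$ is annihilated by the product of the difference operators $g\mapsto g(\cdot+u_k)-g$.

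Since $g$ is supported in a pointed convex cone, $\hat g(\xi)=\int g(x)e^{\xi\cdot x}dx$ is finite and positive on a nonempty open set of $\xi$. On that set we obtain
$$\hat g(\xi)\prod_k(e^{-\xi\cdot u_k}-1)=0,$$
which is impossible. This proves the claim.

The children containing a given vertex of $P_i$ all lie in one class. So the classes partition the vertices of $P_i$, and by the claim each class lies in the convex hull of its own vertices. The midpoint of an edge of $P_i$ lies in one of these hulls. As the edge is a face of $P_i$, both its ends belong to that class. The edge graph of $P_i$ is connected, so there is only one class. $\blacksquare$

Remark: The following variant of the example in [FrR] is therefore linked. Let $\lambda=(1+\sqrt{13})/2$, so that $\lambda^2=\lambda+3$. After stretching by $\lambda$, an interval of length $1$ is left whole and one of length $\lambda$ is cut into lengths $\lambda,1,1,1$. Apply this from left to right and from bottom to top to the four rectangles with sides $1$ or $\lambda$. Make one change: in the stretched $\lambda\times\lambda$ square, reverse the second row from the bottom.

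That row has a corner on top of the large square below it, at distance $t=2$ from its left end. With each further substitution, the position of this point along the tile below changes by $t\mapsto\lambda t-e$, where $e\in\{0,\lambda,\lambda+1,\lambda+2\}$. The first values are $2$, $\lambda-2$, $3-\lambda$, $2\lambda-3$. Denote Galois conjugation by a prime. Since $|e'|\le|\lambda'|$ and $|\lambda'|>1.3$, the quantity $|t'|$ increases strictly once it exceeds $5$, and $|2\lambda'-3|>5$. Thus $t$ takes infinitely many values. The tilings are not locally finite, and no finite inherited system of vertices makes siblings meet edge to edge.

Nonconvex polygons need not satisfy (L2), but this can be repaired by cutting them.

**Theorem 3.** For any substitution of simple polygons in the plane, there are $k\ge1$ and a dissection of each prototile into polygonal "pieces", with connected interior and connected boundary, such that the $k$th power of the substitution induces a linked substitution of the pieces.

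Proof. A "cutting" is a dissection of each $P_i$ into pieces with connected interior, all of whose corners are corners of $P_i$. There are finitely many cuttings, among them the trivial one.

Given a cutting $\mathcal C$, cut each child of $P_i$ according to $\mathcal C$. Join two of the resulting fragments if they have a common corner which is not a corner of $P_i$, and let $\Psi(\mathcal C)$ consist of the unions of the connected classes.

Let $p\in P_i$ not be a corner of $P_i$. The tangent cones at $p$ of $P_i$, and of any fragment without a corner at $p$, are planes or half planes. So the fragments with a corner at $p$, if there are any, together fill a plane or a half plane. It follows that no class has a corner at $p$, and that joined fragments are connected through the interior of their class. Thus $\Psi(\mathcal C)$ is a cutting.

The dissection of its pieces into fragments satisfies (L2) by construction. It satisfies (L1), since a nonempty union of half planes through a point, with disjoint interiors, is a half plane or the plane. Together these two properties persist under repeated dissection. We may therefore take any cutting with $\Psi^k(\mathcal C)=\mathcal C$, and one exists by finiteness.

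Finally let $Q$ be a piece of $P_i$. Each component of $\partial Q$ contains a corner of $Q$, and so meets $\partial P_i$. Distinct boundary components of a connected open set in the plane lie in distinct components of its complement. Since $\partial P_i$ is connected and misses the interior of $Q$, the set $\partial Q$ is connected. $\blacksquare$

## 3. Matching rules for linked substitutions

**Theorem 4.** Every linked substitution has matching rules for which the tilings admitting a valid labelling are exactly the hierarchical ones. More precisely:

a) every hierarchy has a canonical labelling, which is valid;

b) every valid labelled tiling $y$ determines a hierarchy $h(y)$, and for a canonical labelling this is the original hierarchy;

c) if $h(y)$ is full then $y$ is its canonical labelling.

Both constructions are Borel and commute with $G$.

The proof occupies this section. Each large supertile will store a finite amount of information on a closed hypersurface in its interior, and will send instructions from there to certain corners.

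*Nets.* We say that two sets "bisect" a ball if they contain complementary halves of it. The interior of $P_i$ stays connected when finitely many affine subspaces of codimension $2$ are removed. So any two children are joined by a chain in which consecutive children bisect a ball. For each pair of children that bisect a ball, fix such a closed "contact ball" in the interior of $P_i$.

Fix also a closed ball $O_i$ in the interior of each $P_i$. Let $Z_i$ be a compact connected subset of the interior of $P_i$ containing the contact balls, $O_i$, and the balls $s_r(O_{\tau(r)})$ with $\pi(r)=i$.

Let $K\ge2$ be a large integer. The descendants of $P_i$ of depth $K$ are its "cells", and $\eta$ denotes the largest diameter of a cell. We require $\eta$ to be less than the distance from each $Z_i$ to $\partial P_i$, and less than the radii of the balls $s_r(O_{\tau(r)})$. Lemmas 3 and 4 will impose further upper bounds on $\eta$, independent of $K$.

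A cell is "inner" if it meets $Z_i$. The "color" of an inner cell is its address, and all other cells have color $0$. The "net" $F_i$ is the union of the boundaries of the inner cells. Equivalently, it is the set of points lying in two cells of different colors. It is a compact subset of the interior of $P_i$. It is connected, because $Z_i$ and the boundaries of the cells are connected, and two cells can meet only in their boundaries.

A "wall" is a component of the set of centers of balls bisected by two given cells. There are finitely many walls, each open in a hyperplane. They are dense in the part of the cell boundaries interior to $P_i$, and they cover it up to a set of codimension $2$. A wall lies in $F_i$ if its two cells have different colors, and misses $F_i$ otherwise.

We transfer these notions to any supertile $A$, writing $F(A)$ for its net. The "true color" of a tile of $A$ is the color of the cell of $A$ containing it.

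*Notes.* Using (L1), choose for each corner of each prototile an "heir", a child with a corner at the same point. Following heirs gives a chain of descendants, and only finitely many orientations occur in these chains. Indeed, the sequence of pairs (type, corner) is eventually periodic. The similarity accumulated over one period maps the tangent cone at a corner into itself. It maps it onto itself since it preserves solid angle, so its rotation part has finite order.

A "site" of a supertile is a descendant, of depth $0$ or more, together with a corner of that descendant. A site "passes" to a site of one child, at the same point. If the depth is positive it passes to the child containing the descendant, and otherwise it passes to the heir.

A "link" is a triple $\ell=(r,r',v)$, where $r\neq r'$ are roles with the same parent type and $v$ is a common corner of these two children of the prototile. Its reverse is $\bar\ell=(r',r,v)$.

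A "note" is a symbol attached to a site. Given a residue $j$ modulo $K$, a supertile with role $r$ has the following "own" notes. Their sites are chosen once for each $r$.

1. For each link $\ell=(r,r',v)$, it has the note $\mathrm{link}(\ell,u)$ at its own corner corresponding to $v$. Here $u$ is the rotation for which the orientation of the supertile, multiplied by $u$, is the orientation of its parent. We call this product the "direction" of the note.

2. Let $W$ be a wall of the parent between cells $B$ and $B'$, of colors $a$ and $a'$, where $B$ lies in the child $r$. At a site on $W$ whose descendant lies in $B$, the supertile has the note $\mathrm{wall}(j+1,a,a')$ if $a\ne a'$, and the note $\mathrm{blank}(j+1)$ if $a=a'$. Such a site exists: a small enough descendant of $B$ containing a given point of $W$ is supported by the hyperplane of $W$, and so has a corner on $W$.

3. It has the note $\mathrm{compare}(j)$ at a site lying both on its own net and on that of its parent. To find one, take a cell of the parent containing the center of $s_r(O_{\tau(r)})$, and any corner of this cell. The cell is inner for the parent, and the heir of the corner is an inner cell of the child.

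A note passes to a child along with its site. Its symbol is unchanged, except that in a link note $u$ is adjusted to preserve the direction. From now on a "note" is anything obtained from an own note by passing it zero or more times. By the remark on heirs there are finitely many notes for each prototile. The set of rotations $u$ occurring in them does not depend on $K$.

We record one property of link notes. If a supertile has a note for the link $(r,r',v)$ at the point $p$, with direction $U$, then $p$ is one of its corners. Moreover its tangent cone there is contained in the image under $U$ of the tangent cone of the child $r$ at $v$.

*Registers.* A "register" is a triple $D=(r,j,S)$, consisting of a role, a residue modulo $K$, and a set $S$ of notes on $P_{\tau(r)}$. It "holds" the notes in $S$ and the own notes of $(r,j)$. A register $D'=(r',j+1,S')$ is a "parent" of $D$ if $\tau(r')=\pi(r)$ and $S$ is the set of notes obtained by passing to the child $r$ those held by $D'$. There are finitely many registers.

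*Labels.* Choose $\rho>0$ so that no two tiles of any supertile are at distance exactly $\rho$. This excludes only countably many values. Choose $\gamma>0$ smaller than each distance from $F_i$ to $\partial P_i$, and such that the cells $B,B'$ in item 2 bisect the ball of radius $\gamma$ about the chosen site. Choose $N$ greater than $K$ and the depths of all the chosen sites, with
$$\gamma\lambda^N>3\big(\rho+\max_i\operatorname{diam}P_i\big). \tag{2}$$
A site of a supertile of level at least $N$, passed down repeatedly, ends at a corner of a tile. We call this tile its "foot".

The label of a tile consists of its address in a supertile of level $N$, a register for that supertile, and an entry in each of $K$ "layers", indexed by the residues modulo $K$. An entry is either empty or a "mark", consisting of a register and a color.

A hierarchy has a canonical labelling, defined as follows. A supertile $A$ of level $n\ge N$ is given the register $D(A)$ consisting of its role, $n$ modulo $K$, and the notes passed to it from the own notes of its proper ancestors. Every tile at distance less than $\rho$ from $F(A)$ is marked in layer $n$ with $D(A)$ and its true color. There are no other marks.

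Distinct nets in one layer are at least $\gamma\lambda^N$ apart. To see this, let $A$ have level no greater than that of $A'$. Then $F(A)$ is at least that far from the complement of the interior of $A$. The net $F(A')$ misses this interior, because either the levels are equal or $F(A')$ consists of boundaries of supertiles of level at least that of $A$. So by (2) the marks are well defined.

*The rules.* Rules (R2) and (R3) apply in each layer separately.

(R1) Every tile lies, at its recorded address, in a labelled supertile of level $N$ congruent to one that occurs in a canonical labelling.

(R2) If an open ball of diameter $\rho$ meets two marked tiles of different colors, then all tiles meeting the ball are marked, with the same register.

(R3) Every marked tile is at distance at most $\rho$ from a marked tile of a different color.

(R4) Every note held by the register of a supertile of level $N$ is obeyed. For a note at the point $p$ with foot $z$, this means the following.

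- $\mathrm{blank}(j)$: the tile $z$ is unmarked in layer $j$.
- $\mathrm{wall}(j,a,a')$: in layer $j$, the tile $z$ has color $a$ and some tile containing $p$ has color $a'$.
- $\mathrm{compare}(j)$: the tile $z$ is marked in layers $j$ and $j+1$, and the register of the second mark is a parent of that of the first.
- $\mathrm{link}(\ell,u)$: some supertile of level $N$ holds a note for $\bar\ell$ at $p$ with the same direction.

The list in (R1) is finite. All the rules are local and $G$-invariant, and they are preserved under limits.

Canonical labellings satisfy them. In (R2) the two tiles belong to the same net, by (2), so the ball meets that net and all its tiles are marked. Rule (R3) holds since each point of a net lies in tiles of two colors. The point of a blank note is at least $\gamma\lambda^N$ from every net in its layer. For the net of the supertile concerned and the higher nets this follows from the choice of $\gamma$, and the remaining nets lie deep inside supertiles to which the point is not interior. The other notes are obeyed by construction. This proves a).

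*Recovering the hierarchy.* Now let $y$ be any valid labelled tiling. Let $I_j$ be the closed set of points lying in two tiles with different colors in layer $j$. We will repeatedly use two facts. By (R2), all tiles meeting a small ball about a point of $I_j$ are marked in layer $j$. And if a connected open set misses $I_j$ and all tiles meeting it are marked, then they have the same color.

We prove the following by induction on $n\ge N$.

(i) There are tilings $x_0,\dots,x_n$, where $x_0$ underlies $y$ and each consists of the children of the next.

(ii) For $N\le m\le n$, each $C\in x_m$ has a register $D(C)$, with residue $m$ and a role of the same type as $C$. For $m=N$ it is the register in the labels. For $m<n$ its role is the actual role of $C$, and the register of the parent of $C$ is a parent of $D(C)$.

(iii) For $N\le m\le n$ and $C\in x_m$, the tiles meeting $F(C)$ are marked in layer $m$ with $D(C)$ and their true colors. For $N-K<m\le n$ and $C\in x_m$, the part of $I_m$ interior to $C$ is the union of the nets of those supertiles in $C$, including $C$, whose level is at least $N$ and congruent to $m$.

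For $n=N$ this follows from (R1). Assume it for $n$, and write $I=I_{n+1}$. Until the induction is complete, colors refer to layer $n+1$ unless stated otherwise.

By (ii) and (R4), all notes held by members of $x_n$ are obeyed. The role in $D(c)$ determines for each $c\in x_n$ an "expected parent", a supertile of level $n+1$ having $c$ as a child. Its cells inside $c$ belong to $x_{n+1-K}$. By (iii),
$$I\cap\operatorname{int}B\ \text{ is compact for each }B\in x_{n+1-K}. \tag{3}$$

**Lemma 1.** Let $W$ be a connected open subset of a hyperplane. Suppose each of its points is the center of a ball whose two open halves, on either side of the hyperplane, miss $I$. Then either $W$ misses $I$, or $W\subset I$ and the color on each side is constant along $W$.

Proof. Near a point of $W\cap I$ all tiles are marked, each half ball has a single color, and the two colors differ. So $W\cap I$ is open in $W$, and the colors are locally constant. It is also closed in $W$. $\blacksquare$

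**Lemma 2.** Let $C\in x_n$ and let $A$ be its expected parent. Alternatively, let $C=A$ be a supertile whose children all belong to $x_n$ and have $A$ as their expected parent.

1. An interior point of $C$ on the boundary of a cell of $A$ lies in $I$ if and only if it lies in $F(A)$.
2. Suppose $q$ is in the closure of $F(A)\cap\operatorname{int}C$, and that near $q$ the set $C$ is a ball or a half ball. Then all tiles of $C$ containing $q$ have their true colors in $A$.

Proof. By (3), Lemma 1 applies to each wall between two cells in $C$. The notes on these walls show that those in $F(A)$ lie in $I$, with the true colors on both sides, and that the others miss $I$. Taking closures gives $F(A)\cap\operatorname{int}C\subset I$.

Conversely, let $q\in I$ be interior to $C$ and on the boundary of a cell. Every small ball about $q$ is separated by $I$, and by (3) the part of $I$ in this ball lies in the cell boundaries. A set of codimension $2$ cannot separate a ball, so $I$ meets a wall arbitrarily near $q$. Hence $q\in F(A)$.

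For the second claim, intersect a small open ball about $q$ with the interior of $C$. The result is connected and meets $F(A)$, and all tiles meeting it are marked. Each component of its complement of $F(A)$ misses $I$, and so has one color. That component borders on a wall in $F(A)$, so the color is the true one. $\blacksquare$

The next lemma places the siblings of a supertile up to a small motion.

**Lemma 3.** Given $\epsilon>0$, the following holds if $\eta$ is small enough. Let $c\in x_n$ have expected parent $(i,f)$, and let $\pi(r')=i$. Then some $c'\in x_n$ has role $r'$ in its register and an expected parent $(i,f')$ such that $f^{-1}f'$ moves no point of $P_i$ by more than $\epsilon$.

Proof. Following a chain of children, and adding the errors, it is enough to treat the case in which $r'$ and the role $r$ of $c$ have a contact ball. Use coordinates in which $f$ is the identity. Then $c$ contains one half of the contact ball.

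We first find a supertile on the other side. The bisecting disk of the concentric ball of half the radius is covered by the boundaries of other members of $x_n$. By a volume count their number is bounded by a constant. On the boundary of a prototile, the points about which it fails to be a half ball of radius $\delta$ have $(d-1)$-dimensional measure tending to $0$ with $\delta$. So there are $c'\in x_n$ and a ball of radius $\delta$, inside the contact ball, which is bisected by $c$ and $c'$. Here $\delta>0$ depends only on the substitution and the contact balls. Let $\Delta$ be the open bisecting disk of this ball, let $J$ be the closure of $I\cap\operatorname{int}c'$, and assume $\eta<\delta/8$.

Let $W\subset\Delta$ be a wall of $P_i$ with closure in $\Delta$. It lies between a cell $B$ in the child $r$ and a cell $B'$ in the child $r'$. Both are inner, so their colors $a,a'$ are their addresses. The corresponding wall note of $c$ is obeyed at a point $p\in W$. By (3), all tiles of $c$ containing $p$ have color $a$, so some tile of $c'$ containing $p$ has color $a'$.

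Let $W_0$ be the component of $W\setminus J$ containing $p$, or $\{p\}$ if $p\in J$. By Lemma 1, every point of the closure of $W_0$ lies in $I$ and in a tile of $c'$ of color $a'$. Thus one of the following holds.

(A) Some point $w$ of $\overline W\cap J$ lies in a tile of $c'$ of color $a'$.

(B) The set $\overline W$ misses $J$ and lies in $I$, and each of its points lies in a tile of $c'$ of color $a'$.

Two walls with different cells $B'$, whose closures meet, cannot both satisfy (B). Indeed, near a common point the half ball in $c'$ would miss $I$ and yet have two colors.

Let $q\in\Delta$ be within $\delta/2$ of its center. The disk of radius $2\eta$ about $q$ is connected, is covered by closures of walls, and is not contained in one cell. So it meets the closures of two walls as above, and one of them satisfies (A). This gives a point $w$ within $3\eta$ of $q$.

By (3) and Lemma 2, the color $a'$ at $w$ is a true color in the expected parent of $c'$. The first letter of $a'$ is $r'$, so $c'$ has role $r'$. If its expected parent is $(i,f')$, then $w$ lies both in $B'$ and in $f'(B')$. Therefore $|f'(w)-w|\le\eta$, and $|f'(q)-q|\le7\eta$.

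An orientation preserving isometry which moves all points of a $(d-1)$-disk of radius $\delta/2$ by at most $7\eta$ tends to the identity as $\eta\to0$. $\blacksquare$

A common corner now removes the small motion.

**Lemma 4.** If $\epsilon$ is small enough, depending only on the substitution and the heirs, the following holds. If $c$ has role $r$ and there is a link $\ell=(r,r',v)$, then $f'=f$ in Lemma 3.

Proof. Again use coordinates in which $f$ is the identity, and let $Q,Q'$ be the tangent cones at $v$ of the children $r,r'$. They have disjoint interiors. The note of $c$ for $\ell$ is obeyed, so some supertile of level $N$ holds a note for $\bar\ell$ at $v$ whose direction is the identity. Trace this note upward using (ii). Either it comes from an own note of a supertile $b$ of level less than $n$, or it comes from a note held by some $c''\in x_n$.

In the first case $b$ has tangent cone $Q'$ at $v$, and has an actual sibling with tangent cone $Q$ at $v$. That sibling overlaps $c$. So the parent of $b$, whose level is at most $n$, lies in $c$. This gives $Q'\subset Q$, a contradiction.

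In the second case $c''$ has a corner at $v$ with tangent cone inside $Q'$. So it overlaps the child $r'$ of $P_i$ in a set whose volume is bounded below by a positive constant depending only on the substitution. For small $\epsilon$, the part of that child not covered by $c'$ has smaller volume than this. Hence $c''=c'$.

Thus $f'^{-1}(v)$ is a corner of the child $r'$ within $\epsilon$ of $v$. For small $\epsilon$ it must equal $v$. Moreover $c'$ holds a note for $\bar\ell$ whose direction is the identity, while the direction of its own note for $\bar\ell$ is the rotation part of $f'$. The rotations $u$ in these two notes are close and belong to a fixed finite set, so for small $\epsilon$ they coincide. Therefore $f'$ has trivial rotation part and fixes $v$. $\blacksquare$

We fix $\epsilon$ by Lemma 4, and $K$ by Lemma 3, before choosing the sites, $\gamma$ and $N$.

By Lemma 4 and (L2), all children of the expected parent of any $c\in x_n$ belong to $x_n$ and have the same expected parent. The expected parents therefore form a tiling $x_{n+1}$.

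For $A\in x_{n+1}$, Lemma 2 and (iii) for its cells identify the part of $I$ interior to $A$, and the colors along $F(A)$. By (R2) the register in the marks is locally constant along $F(A)$. Since $F(A)$ is connected it is constant, and we call it $D(A)$. The compare note of each child $c$ has its foot on both $F(c)$ and $F(A)$, so $D(A)$ is a parent of $D(c)$. In particular it has the right type and residue.

This completes the induction and defines $h(y)$. Each step reads registers from the labels, so $h$ is Borel, commutes with $G$, and returns the original hierarchy from a canonical labelling. This proves b).

Finally, suppose $h(y)$ is full. Trace a note held by any register upward. If it never became an own note, its point would be a corner of supertiles of arbitrarily high level, contrary to fullness. So all registers are the canonical ones.

Every point is interior to all sufficiently high supertiles containing it. So by (iii), each $I_j$ is the union of the nets in layer $j$, and the tiles meeting a net have their canonical marks. A tile at distance less than $\rho$ from a net meets an open ball of diameter $\rho$ which meets that net and no other in the layer. By (R2) it is marked with the right register. It has its true color because each component of the ball minus the net has a single color and borders on the net.

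Conversely, by (R3) and the choice of $\rho$, a marked tile is at distance less than $\rho$ from one of a different color. An open ball of diameter $\rho$ meeting both has all its tiles marked, so it meets $I_j$. There are thus no other marks. This proves c), and Theorem 4. $\blacksquare$

## 4. Conjugacies with systems of finite type

Theorems 2 and 4 together give the following.

**Corollary 1.** For every substitution of convex polytopes in $\mathbb R^d$, $d\ge2$, there are matching rules such that a tiling has a valid labelling if and only if it is hierarchical.

We next pass to invariant measures, where nonconvex polygons can be included.

**Corollary 2.** Consider any substitution of convex polytopes in $\mathbb R^d$, $d\ge2$, or of simple polygons in the plane. There are matching rules such that every hierarchical tiling has a valid labelling, and such that for every translation invariant probability measure on $Y$ almost every tiling has a full hierarchy.

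If the substitution is uniquely derivable, erasing the labels is a measurable conjugacy from $Y$ to $H$. That is, it restricts to a Borel bijection between $G$-invariant Borel subsets which have measure one for every translation invariant probability measure. In particular $Y$ is uniquely ergodic whenever $H$ is.

Proof. Cut the prototiles into pieces as in Theorem 3. In the convex case take the prototiles themselves as pieces, with $k=1$. Apply Theorem 4 to the substitution of pieces, and label each original tile by the list of labels of its pieces. A hierarchy of the original tiles gives a hierarchy of pieces, and hence a valid labelling.

Suppose a hierarchy of pieces is assigned, in a Borel way commuting with translations, to each point of a space with a translation invariant probability measure. For fixed $t$, the points within $t$ of the boundaries of the supertiles of level $n$ have density $O(\lambda^{-kn})$. So the probability that the origin is such a point tends to $0$, and the hierarchy is almost surely full. In particular the set $Y^\circ$ of those $y$ for which $h(y)$ is full has measure one.

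Let $y\in Y^\circ$. The supertiles of $h(y)$ containing a given piece are pieces of a nested sequence of original supertiles, which exhaust the space. A piece determines the original tile containing it, so the descendants of these supertiles form a full hierarchy of the tiling underlying $y$. Cutting this hierarchy returns $h(y)$.

Now assume unique derivability. Then $h(y)$ is determined by the underlying tiling, so by Theorem 4 c) erasing labels is injective on $Y^\circ$. Its image is the set of tilings in $H$ whose hierarchy of pieces is full. The space of hierarchies is compact, so the unique hierarchy of a tiling in $H$ depends continuously on it. The estimate above therefore shows that this image has measure one for every invariant measure on $H$. The inverse map is the canonical labelling, which is Borel. $\blacksquare$

## 5. Conclusion

Local finiteness is not needed for matching rules. Along a fault line the offsets may take infinitely many values, and no finite set of labels can record them. They need not be recorded, however, if the supertiles on the two sides are held in place at common corners. Convex tiles always have enough such corners, and plane polygons have them after a finite dissection. Theorem 1 shows what can happen without them: small motions like those in [RaS] then escape every system of local rules.

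Two cases remain open. We have not treated nonconvex polyhedra in dimensions $d\ge3$ unless the substitution is linked. And for plane polygons which are neither linked nor locally finite, we do not know whether the set of measure zero in Corollary 2 can be removed.

## REFERENCES

[Bar] A. Barvinok, *A Course in Convexity*, Amer. Math. Soc., Providence, 2002.

[Dan] L. Danzer, Inflation species of planar tilings which are not of locally finite complexity, *Proc. Steklov Inst. Math.* 239 (2002), 108-116.

[FeO] T. Fernique and N. Ollinger, Combinatorial substitutions and sofic tilings, *Journées Automates Cellulaires*, Turku, 2010, 100-110.

[FrR] N.P. Frank and E.A. Robinson, Jr., Generalized $\beta$-expansions, substitution tilings, and local finiteness, *Trans. Amer. Math. Soc.* 360 (2008), 1163-1177.

[GoS] C. Goodman-Strauss, Matching rules and substitution tilings, *Ann. of Math.* 147 (1998), 181-223.

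[Ken] R. Kenyon, Self-replicating tilings, *Contemp. Math.* 135 (1992), 239-263.

[Moz] S. Mozes, Tilings, substitution systems and dynamical systems generated by them, *J. d'Analyse Math.* 53 (1989), 139-186.

[Rad] C. Radin, The pinwheel tilings of the plane, *Ann. of Math.* 139 (1994), 661-702.

[RaS] C. Radin and L. Sadun, Isomorphism of hierarchical structures, *Ergodic Theory Dynam. Systems* 21 (2001), 1239-1248; arXiv:math-ph/9812016.

[Rob] R.M. Robinson, Undecidability and nonperiodicity for tilings of the plane, *Invent. Math.* 12 (1971), 177-209.

[Sad] L. Sadun, Some generalizations of the pinwheel tiling, *Discrete Comput. Geom.* 20 (1998), 79-110.

[Ver] N. Vereshchagin, Matching rules for substitution and hierarchical tilings for any substitution with finite local complexity, arXiv:2606.25005 (2026).
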